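\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{crl}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exam}[thrm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Vm}{\mathsf{M}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bnu}{{\bm\nu}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Perfect integrability for twisted Yangians]{Gaudin duality and perfect integrability for open spin chains with twisted Yangian symmetry}
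\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fused transfer matrices of an open spin chain with orthogonal or symplectic twisted Yangian symmetry generate the same algebra of operators as the Hamiltonians of a Gaudin model of type $D$ or $C$. We deduce that each joint eigenspace is a single irreducible multiplet of the symmetry group. This holds for arbitrary finite-dimensional bulk representations and a tensor representation at the boundary under an explicit non-resonance condition. It also holds for all irreducible chains of fundamental representations. An explicit degenerate locus is excluded in the orthogonal case. For fundamental chains we describe the spectrum by opers without monodromy, and we prove that the homogeneous alternating chain has simple spectrum modulo symmetry.
\end{abstract}

\maketitle

\section{Introduction}

The Bethe ansatz produces eigenvectors of commuting transfer matrices, but it leaves two questions open: which eigenvalues occur, and whether a state is determined by its eigenvalues. For the periodic $\mf{gl}_N$ chain of vector representations both were answered by Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2}, see also \cite{CLV}. For Gaudin models they were answered by Feigin, Frenkel and Rybnikov \cite{FFR,Ry2}. In these works the space of states turns out to be the regular representation of a commutative Frobenius algebra. This property, called \emph{perfect integrability} in \cite{Lu}, excludes all accidental degeneracies of the spectrum.

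In this paper we prove perfect integrability for open chains with soliton non-preserving boundary conditions, whose monodromy matrix satisfies the relations of a twisted Yangian $Y^\pm(\mf{gl}_N)$. These chains were introduced by Doikou \cite{Do} and studied by the analytic Bethe ansatz in \cite{ACDFR}. Gerrard, MacKay and Regelskis \cite{GMR} constructed their Bethe vectors for even $N$ and arbitrary bulk and boundary representations, see also \cite{Re}. The relevant commutative subalgebras go back to Nazarov and Olshanski \cite{NO}. These works do not decide whether the transfer matrices separate the states. Moreover, the ansatz needs a reference state, which a general boundary matrix does not admit.

Our strategy is to exchange the spin chain for a Gaudin model. Khoroshkin and Nazarov \cite{KN1} realized the space of states as a space of coinvariants for $\mf{so}_{2m}$ or $\mf{sp}_{2m}$, where $m$ counts the columns of the Young diagrams carried by the chain. We show that on this space the Bethe algebra coincides with a Gaudin algebra (Theorem \ref{T:dual}). For periodic chains such a duality was found in \cite{MTV3} and established at the level of operators by Feigin, Rybnikov and Uvarov \cite{FRU}. In the orthogonal case Bodish and Kalmykov \cite{BK} proved a duality of the associated differential and difference equations. Our proof uses Rybnikov's idea \cite{Ry1} of recognizing a Gaudin algebra as the centralizer of one quadratic element.

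The resulting Gaudin model carries a parabolic Verma module at one point, so the cyclicity theorems of \cite{FFR,Ry2} do not apply to it. For Verma modules, cyclicity at generic highest weight is due to Ilin, Kamnitzer and Rybnikov \cite{IKR}, but homogeneous chains require singular weights. We reach them in two steps, both of which start from \cite{FFR}. The first is a Whittaker reduction, in the spirit of the use of the Kostant slice in \cite{Ha}. The second is a translation argument, which extends the cyclicity theorem of \cite{FFR} to scalar parabolic Verma modules (Theorem \ref{T:par}).

Our main results are perfect integrability (Theorem \ref{T:PI}), a description of the eigenvalues by opers (Theorem \ref{T:spec}), and simplicity of the spectrum in the unitary regime, which contains the homogeneous chain of \cite{Do} (Theorem \ref{T:unit}). They hold for $N$ of either parity and allow non-diagonal boundary matrices.

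Some cases remain open. We do not treat spinor boundary representations, or boundary matrices that are non-semisimple or of the opposite symmetry type. We do not treat resonant chains of non-fundamental representations, such as homogeneous chains of higher spin. The statement that every oper with the prescribed singularities occurs is proved only for fundamental chains, under the hypothesis of Theorem \ref{T:spec}(ii). We make no claim that the Bethe vectors of \cite{GMR} are non-zero.

The paper is organized as follows. Section 2 introduces the chain, its fermionic realization and the Gaudin algebras. Section 3 proves the duality. Section 4 contains the results on the Gaudin model, and Section 5 applies them to the chain. Appendix A supplies the commutation relation for fused transfer matrices used in Section 3.

\section{Definitions and preliminaries}

\subsection{Notation}

Equip $\C^N$ with a non-degenerate symmetric or alternating form with antidiagonal Gram matrix. Let $t$ be the corresponding transposition and let $\Gamma=O_N$ or $Sp_N$ be the isometry group. Upper signs refer to the orthogonal case and lower signs to the symplectic case. Put $R(u)=1-u^{-1}P$ and $R^t(u)=1-u^{-1}Q$, where $P$ is the permutation of $\C^N\ot\C^N$ and $Q=P^{t_1}$.

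A finite-dimensional module over a commutative algebra is \emph{cocyclic} if its dual is cyclic, or equivalently if all its joint eigenspaces are one-dimensional. Quotients of cyclic modules are cyclic, and submodules of cocyclic modules are cocyclic. A module with both properties is the regular representation of a Frobenius algebra.

\subsection{The spin chain and its Bethe algebra}

We use the model of \cite{GMR} with the shift parameter set to zero. Let $\lambda^{(1)},\dots,\lambda^{(\ell)}$ be Young diagrams with at most $N$ rows. Let $\mu$ be a diagram with fewer than $N/2$ rows in the orthogonal case, and with at most $N/2$ rows in the symplectic case. Let $L(\lambda^{(i)})$ and $M(\mu)$ be the corresponding irreducible modules over $GL_N$ and $\Gamma$. For $c_1,\dots,c_\ell\in\C$ the monodromy matrix acts on
\[
M=L(\lambda^{(1)})\ot\cdots\ot L(\lambda^{(\ell)})\ot M(\mu)
\]
by
\[
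S(u)=\mc L_1(u-c_1)\cdots\mc L_\ell(u-c_\ell)\,\mc L^\pm(u)\,\mc L^t_\ell(-u-c_\ell)\cdots\mc L^t_1(-u-c_1),
\]
where
\[
\mc L(u)=1-\frac1u\sum_{i,j}e_{ij}\ot E_{ji},\qquad
\mc L^\pm(u)=1-\frac1{u\pm\frac12}\sum_{i,j}e_{ij}\ot(E_{ji}-E^t_{ji}).
\]
Up to a scalar factor and a shift of $c_i$, every finite-dimensional irreducible $\mf{gl}_N$-module is allowed in the bulk. The matrix $S(u)$ defines an action of $Y^\pm(\mf{gl}_N)$, and in particular
\begin{equation}\label{RE}
R_{12}(u-v)S_1(u)R^t_{12}(-u-v)S_2(v)=S_2(v)R^t_{12}(-u-v)S_1(u)R_{12}(u-v).
\end{equation}
We call the chain \emph{fundamental} if each $\lambda^{(i)}$ is a single column and $\mu$ is empty.

The second boundary is given by an invertible semisimple matrix $G=G^t$, which is a constant solution of \eqref{RE}. Let $g_1,\dots,g_r$ be its distinct eigenvalues, and put $x_s=g_s^{-1}$. Let $K$ be the centralizer of $G$ in $\Gamma$. It is the product of the isometry groups of the eigenspaces of $G$. The main model of \cite{GMR} has $G=1$ and $K=\Gamma$.

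For a solution $Z(u)$ of \eqref{RE} and parameters $u_i$ attached to the auxiliary spaces, put
\[
\langle Z_1,\dots,Z_k\rangle=Z_1(u_1)\cdot R^t_{12}Z_2(u_2)\cdot R^t_{13}R^t_{23}Z_3(u_3)\cdots,
\]
where $R^t_{ij}=R^t_{ij}(-u_i-u_j)$. Let $\mathbb S=\langle S_1,\dots,S_k\rangle$ with $u_i=u-i+1$. Let $\mathbb G=\langle G_k,\dots,G_1\rangle$, where now the $i$-th space carries the parameter $-u_i$. Let $A_k$ be the antisymmetrizing projector on $(\C^N)^{\ot k}$.

\begin{defn}
The fused transfer matrices are $\tau_k(u)=\tr(A_k\,\mathbb G\,\mathbb S)$ for $k\ge1$. The Bethe algebra $\mc B\subset\End M$ is generated by the coefficients of their expansions in $u^{-1}$.
\end{defn}

Thus $\tau_1(u)=\tr GS(u)$ is the usual double-row transfer matrix. The algebra $\mc B$ commutes with $K$, and it does not change when $S(u)$ is multiplied by a scalar series.

\subsection{Fermionic realization}

List the columns of $\lambda^{(1)},\dots,\lambda^{(\ell)},\mu$ in this order, reading each diagram from right to left. Let $m$ be their number. A trivial bulk site counts as one empty column. By adding such sites with generic inhomogeneities we assume that $m\ge3$. Suppose that the $a$-th entry of the list has length $k_a$ and is the $j$-th column, counted from the left, of its diagram. Put
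\begin{equation}\label{zw}
z_a=c+j-\tfrac12,\qquad \beta_a=\tfrac N2-k_a,\qquad w_a=z_a+\beta_a,
\end{equation}
where $c=c_i$ for the diagram $\lambda^{(i)}$ and $c=\mp\frac12$ for $\mu$.

Let $\ff=\mf{so}_{2m}$ in the orthogonal case and $\ff=\mf{sp}_{2m}$ in the symplectic case. Let $F=(F_{ab})$, with $a,b=\pm1,\dots,\pm m$, be the matrix of its standard generators. Weights have coordinates with respect to $F_{11},\dots,F_{mm}$. The positive roots are $\epsilon_a\pm\epsilon_b$ with $a<b$, together with $2\epsilon_a$ in the symplectic case. We write $\rho$ for their half-sum, $\mc W$ for the Weyl group, and $\mf n$ for the span of the negative root vectors. Let $V_\nu$ be the finite-dimensional irreducible module and $\Vm_\theta$ the Verma module with the indicated highest weight.

The grouping of the columns into diagrams defines a standard parabolic subalgebra $\mf p=\mf l\oplus\mf u$. Its Levi part $\mf l$ has one general linear factor for each $\lambda^{(i)}$ and one factor of the same type as $\ff$ for $\mu$. Let $\Delta_{\mf u}$ be the set of roots of $\mf u$. The weight $\theta=z-\rho$ is a character of $\mf l$, and we let $\Vm^{\mf p}_\theta$ be the $\ff$-module induced from it. For a fundamental chain $\Vm^{\mf p}_\theta=\Vm_\theta$. For a weight module $X$ we denote by $\mc H_\beta(X)$ the component of weight $\theta+\beta$ of $X/\mf nX$. The centre of $U(\ff)$ acts on it by the central character of $\Vm_{w-\rho}$.

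The space $\C^{2m}\ot\C^N$ carries a symmetric form. Let $\psi_{ai}=e_a\ot e_i$ be the generators of its Clifford algebra, and let $\psi^*_{ai}$ be the dual basis, so that $\psi_{ai}\psi^*_{bj}+\psi^*_{bj}\psi_{ai}=\delta_{ab}\delta_{ij}$. This algebra acts on $\mc G=\Lambda(\C^m\ot\C^N)$, with the $\psi_{ai}$ for $a<0$ acting by multiplication. The formula $F_{ab}\mapsto\sum_i\psi_{ai}\psi^*_{bi}-\frac N2\delta_{ab}$ makes $\mc G$ an $\ff$-module. Define
\[
\hat s_{ij}(u)=\delta_{ij}+\sum_{a,b}\mc F_{ab}(u)\ot\psi^*_{ai}\psi_{bj},\qquad \mc F(u)=(u\pm\tfrac12-m+F)^{-1}.
\]
These series form a matrix $\hat S(u)$ over $U(\ff)\ot\End\mc G$.

\begin{prop}[Khoroshkin and Nazarov]\label{P:KN}
The matrix $\hat S(u)$ satisfies \eqref{RE} and commutes with the diagonal action of $\ff$. There is a $\Gamma$-equivariant isomorphism $M\cong\mc H_\beta(\Vm^{\mf p}_\theta\ot\mc G)$ under which
\[
S(u)=\prod_{a=1}^m\frac{u-z_a-\frac12}{u-z_a+\frac12}\cdot\hat S(u).
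\]
\end{prop}

The first statement is proved in \cite{KN1}. The second is the parabolic induction theorem of \cite{KN1}, together with its general linear version \cite{KN2}, applied to a character of $\mf l$ and followed by skew Howe duality \cite{Ho} in each block. To pass to the conventions of those papers one replaces $T(u)$ by $T^t(-u)$, which reverses the order of the sites.

The eigenspace decomposition of $G$ splits $\mc G$ into $r$ factors, each with its own action of $\ff$. By \cite{Ho}, as a module over $K\times\ff^{\oplus r}$,
\[
\mc G=\bigoplus_{\bnu}U_\bnu\ot V_\bnu,\qquad V_\bnu=V_{\nu_1}\ot\cdots\ot V_{\nu_r}.
\]
Here the tuples $\bnu$ are distinct, and the $U_\bnu$ are pairwise non-isomorphic irreducible $K$-modules. Therefore
\begin{equation}\label{Mnu}
M=\bigoplus_\bnu U_\bnu\ot M_\bnu,\qquad M_\bnu=\mc H_\beta(\Vm^{\mf p}_\theta\ot V_\bnu).
\end{equation}

\subsection{Gaudin algebras and opers}

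Let $P_1,\dots,P_m$ be basic invariants of $\ff$, of degrees $d_i$. Let $\phi_i\in U(t^{-1}\ff[t^{-1}])$ be Segal--Sugawara vectors with these symbols. They are $\ff$-invariant and homogeneous of degree $d_i$ in $t^{-1}$. For distinct points $\bm x=(x_0=0,x_1,\dots,x_r)$ and $\varsigma\in\ff^*\cong\ff$, let $\phi_i(x)$ be the image of $\phi_i$ under
\begin{equation}\label{evG}
Xt^{-n}\mapsto\sum_{s=0}^r\frac{X^{(s)}}{(x_s-x)^n}+\delta_{n1}\,\varsigma(X).
\end{equation}
The values of these functions generate the commutative Gaudin algebra $\mc A_\varsigma(\bm x)\subset U(\ff)^{\ot(r+1)}$, which does not depend on the choice of the $\phi_i$. We put $\mc A=\mc A_0(\bm x)$. This algebra commutes with the diagonal copy of $\ff$. For a single point we write $\mc A_\varsigma$ and $\phi_i(x)=\sum_ja_{ij}x^{j-d_i}$, where $a_{ij}$ is homogeneous of degree $j$ in $\varsigma$.

Let $\check\ff\supset\check{\mf b}$ be the Langlands dual Lie algebra and its Borel subalgebra, and let $p_{-1}=\sum_i\check f_i$ be the sum of the negative Chevalley generators. An \emph{oper} is a connection $\partial+p_{-1}+b(x)$ with $b(x)\in\check{\mf b}$, taken up to unipotent gauge transformations. It has a unique canonical form $\partial+p_{-1}+\sum_iv_i(x)p_i$. The coefficient $v_i$ is a differential polynomial in $b$ of weight $d_i$, where $\partial$ has weight $1$ and the component of $b$ of height $j$ has weight $j+1$. We use the following results, see \cite[Theorem 2.7]{Fr}, \cite[Theorem 5.7]{FFT}, \cite[Section 2.9]{FG} and \cite{FFR}.

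\smallskip
(G1) Let $\varsigma$ be zero or principal nilpotent. For a suitable choice of the $\phi_i$, the assignment $\phi_i(x)\mapsto v_i(x)$ identifies $\mc A_\varsigma(\bm x)$ with the algebra of polynomial functions on the following space of opers. Each $v_i$ is rational, with poles only at the $x_s$, of order at most $d_i$. At infinity $v_i=O(x^{-d_i})$ if $\varsigma=0$, and $v_i=O(x^{-1})$ otherwise.

The coefficients of $(x-x_s)^{-d_i}$ generate the centre of the $s$-th factor. For $\varsigma=0$, those of $x^{-d_i}$ at infinity generate the centre of the diagonal copy of $U(\ff)$. An oper has \emph{exponent} $z$ at one of these points if these coefficients are given by the central character of $\Vm_{z-\rho}$. On a product of highest vectors of weights $\nu_s$ the algebra $\mc A$ acts through the oper $\partial+p_{-1}-\sum_s\nu_s/(x-x_s)$.

\smallskip
(G2) For dominant integral $\nu$, an oper has \emph{type} $\nu$ at $x_s$ if near $x_s$ it can be written as $\partial+\sum_i(x-x_s)^{(\nu,\al_i^\vee)}\check f_i+b(x)$ with $b$ regular. Equivalently, it has exponent $\nu+\rho$ and trivial monodromy at $x_s$. Such opers on the formal disc form a reduced scheme. Given the exponent, its equations are homogeneous when the coefficient of $(x-x_s)^{j-d_i}$ in $v_i$ is assigned degree $j$. These equations hold on every tensor product whose $s$-th factor is $V_\nu$. The other factors may be infinite-dimensional, since finite-dimensional modules separate the elements of $U(\ff)$.

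\smallskip
(G3) (\cite[Theorems B and 1]{FFR}.) Let $f\in\mf n$ be principal nilpotent, equal to the sum of the Chevalley generators. Then $V_\nu$ is generated by its highest vector under $\mc A_f$. Its annihilator is generated by the equations of (G2), and the quotient by it is a Frobenius algebra. For the opposite nilpotent element the same holds with the lowest vector.

\section{The duality}

\subsection{Universal transfer matrices}

Let
\[
\mf U=U(\ff\oplus\ff[t])\ot\C[\pi_0,\pi_1,\dots].
\]
Denote by $F$ and $E_n$ the matrices of generators of $\ff$ and $\ff t^n$. We use the PBW filtration, with $\deg\pi_n=0$. Each pair $(N,G)$ gives a homomorphism $\ev_G:\mf U\to U(\ff)\ot\End\mc G$ with
\[
F\mapsto F,\qquad E_n\mapsto\sum_sg_s^nF^{(s)},\qquad\pi_n\mapsto\tr G^n.
\]

\begin{lemma}\label{L:faith}
The kernels of the maps $\ev_G$, over all $N$ and $G$, have zero intersection.
\end{lemma}

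\begin{proof}
We have $\mf U=U(\ff)\ot U(\mf L)$ with $\mf L=(\ff\oplus\C)[t]$. Take $G$ to be a sum of scalar blocks of size two. Then $\mc G$ is an arbitrary tensor product of evaluation modules $\Lambda(\C^m\ot\C^2)$ at non-zero points. The common annihilator $I\subset U(\mf L)$ of these products satisfies $\Delta I\subset I\ot U(\mf L)+U(\mf L)\ot I$. A non-zero element of $I$ of least degree is therefore primitive, so it lies in $\mf L$. This is impossible, because $\ff\oplus\C$ acts faithfully on $\Lambda(\C^m\ot\C^2)$.
\end{proof}

Put
\[
L(x)=F-\sum_{n\ge1}x^nE_n,\qquad H=\tr(FE_1).
\]
Let $\mc Z$ be the algebra of $\ff$-invariant elements of $\mf U$ that commute with $H$.

\begin{lemma}\label{L:univ}
There are series $\hat\tau_k(u)\in\mc Z[[u^{-1}]]$, invariant under $O_{2m}$ or $Sp_{2m}$, whose images under every $\ev_G$ are the fused transfer matrices of $\hat S(u)$. The coefficient of $u^{-j}$ has degree at most $j$. The series $\bar\tau_k(u)$ formed by the symbols of degree $j$ of these coefficients satisfy
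\begin{equation}\label{symb}
1+\sum_{k\ge1}(-x)^k\bar\tau_k(u)=\exp\Big(-\sum_{n\ge1}\frac{\pi_nx^n}n\Big)\,\frac{\det(u+F)}{\det(u+L(x))}.
\end{equation}
\end{lemma}

\begin{proof}
Expand $A_k$ into permutations, and expand each $R^t$ and each $\hat S$ into its two summands. A term of the trace is a product of four things: a scalar series, traces of powers of $G$, some number $q$ of entries of $\mc F$, and $2q$ Clifford generators. The $\C^N$-indices of these generators are contracted in pairs through powers of $G$. Since $G^t=G$, the direction of a contraction affects only a sign that is independent of $N$ and $G$. Move the two members of each pair next to each other. The anticommutators give terms of the same kind with fewer Clifford generators. An adjacent pair is evaluated by
\[
\sum_{i,j}(G^n)_{ji}\,\psi_{aj}\psi^*_{bi}=\ev_G\big((E_n)_{ab}+\tfrac12\delta_{ab}\pi_n\big).
\]
This defines $\hat\tau_k(u)$ independently of $N$ and $G$, and it gives the degree bound. The series is invariant because $\hat S(u)$ is, by Lemma \ref{L:faith}. For $k=1$ we get
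\begin{equation}\label{tau1}
\hat\tau_1(u)=\pi_1+\sum_{a,b}\mc F_{ab}(u)\big(\tfrac12\delta_{ab}\pi_1-(E_1)_{ba}\big).
\end{equation}
The coefficient of $u^{-2}$ here is $H$ plus a multiple of $\pi_1$. By Lemmas \ref{L:comm} and \ref{L:faith}, every $\hat\tau_k(u)$ commutes with $H$.

Terms containing $Q$ or an anticommutator, and the shifts of $u$, do not contribute to the symbol. We may therefore treat the $\psi$'s as Grassmann variables and replace $\mc F$ by $(u+F)^{-1}$. Write $\hat S=1+\Pi$ and $G_x=xG(1-xG)^{-1}$. The left side of \eqref{symb} becomes
\[
\det(1-xG\hat S)=\det(1-xG)\det(1-G_x\Pi).
\]
Moving one odd variable around the trace gives $\tr(G_x\Pi)^n=-\tr(\mc F\mc E)^n$, where $\mc E=F-L(x)$. Hence $\det(1-G_x\Pi)=\det(1-\mc F\mc E)^{-1}$, and \eqref{symb} follows.
\end{proof}

\subsection{The centralizer of the quadratic Hamiltonian}

Expand \eqref{evG} at $x=0$ with $\varsigma=0$ and $x_s=g_s^{-1}$. The result involves the factors $s\ge1$ only through the sums $\sum_sg_s^nX^{(s)}$ with $n\ge1$. So $\phi_i(x)$ is the image under $\ev_G$ of a universal series $\sum_{n\ge0}\phi_i^{(n)}x^{n-d_i}$. Up to the sign $(-1)^{d_i}$, the symbol of $\phi_i^{(n)}\in\mf U$ is the coefficient $P_i^{(n)}$ of $x^n$ in $P_i(L(x))$. By Lemma \ref{L:faith} the $\phi_i^{(n)}$ are invariant and commute with each other. For the quadratic invariant, $\phi_i^{(1)}$ is a non-zero multiple of $H$. Thus all $\phi_i^{(n)}$ lie in $\mc Z$. So does the centre $Z_\infty$ of the enveloping algebra of the diagonal copy of $\ff$, whose matrix of generators is $\Sigma=F+E_0$.

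\begin{prop}\label{P:cent}
The algebra $\gr\mc Z$ is generated by the $P_i^{(n)}$, the $P_i(\Sigma)$ and the $\pi_n$. Hence $\mc Z$ is generated by the $\phi_i^{(n)}$, $Z_\infty$ and the $\pi_n$. Elements of $\mc Z$ not involving $E_0$ are generated without $Z_\infty$.
\end{prop}

\begin{proof}
Write $L(x)=\sum_nL_nx^n$, and use $\Sigma,L_0=F,L_1,\dots$ as coordinates. Up to a constant, the Poisson bracket with $H$ is the derivation $\delta$ given by
\[
\delta\Sigma=0,\qquad \delta L_n=[F,L_{n+1}].
\]
It annihilates each $P_i^{(n)}$. Suppose that $\delta a=0$ and that $a$ depends only on $\Sigma,L_0,\dots,L_d$ and the $\pi_n$. The terms of $\delta a$ containing $L_{d+1}$ show that the gradient of $a$ in $L_d$ commutes with $F$.

Let $d\ge1$. Then $a$ is invariant under translations of $L_d$ by $[F,\ff]$. For regular $F$ the differentials $dP_i(F)$ form a basis of the annihilator of $[F,\ff]$, see \cite{Ko}. Also, $P_i^{(d)}$ is the sum of $dP_i(F)(L_d)$ and a function of $L_0,\dots,L_{d-1}$. So over the regular locus $a$ is a unique polynomial in $P_1^{(d)},\dots,P_m^{(d)}$, with coefficients $a_I$ independent of $L_d$. The $a_I$ are polynomials, because the non-regular locus has codimension three.

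For regular semisimple $F$, the function $\delta a_I$ depends on $L_d$ only through $[F,L_d]$. The $P_i^{(d)}$, on the other hand, are affine coordinates on the component of $L_d$ commuting with $F$. Hence $\delta a=0$ forces every $\delta a_I=0$, and we may induct on $d$.

If $d=0$, the condition on the gradient says that $a$ is an invariant function of $F$ for each fixed $\Sigma$. So the kernel of $\delta$ is generated by the $P_i^{(n)}$, the $\pi_n$ and the entries of $\Sigma$. Its invariants are generated by the listed elements, each of which lifts to $\mc Z$. The last two claims follow by induction on the degree.
\end{proof}

In particular $\mc Z$ is commutative, and therefore so is $\mc B$.

\subsection{Equality of the two algebras}

In the orthogonal case we assume from now on that
\begin{equation}\label{Pf}
z_1\cdots z_m\ne0\qquad\text{or}\qquad w_1\cdots w_m\ne0.
\end{equation}
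No condition is needed in the symplectic case.

\begin{thrm}\label{T:dual}
Under the isomorphism of Proposition \ref{P:KN}, the Bethe algebra $\mc B$ coincides with the image of the Gaudin algebra $\mc A$ attached to the points $0,g_1^{-1},\dots,g_r^{-1}$.
\end{thrm}

\begin{proof}
On $M$ the $\pi_n$, the algebra $Z_\infty$ and the centre $Z_0$ of the first summand act by scalars. A rational function is recovered from its Laurent coefficients at $0$. So by Proposition \ref{P:cent} the image of $\mc Z$ is that of $\mc A$, and it contains $\mc B$.

Let $\mc C\subset\mc Z$ be generated by the coefficients of all $\hat\tau_k(u)$, the $\pi_n$, and the elements of $Z_0$ and $Z_\infty$ that are invariant under $O_{2m}$ or $Sp_{2m}$. Its image is $\mc B$. By \eqref{symb}, $\gr\mc C$ contains all coefficients of $\det(u+L(x))$. In the symplectic case this gives $\gr\mc C=\gr\mc Z$, and we are done.

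In the orthogonal case let $P_1,\dots,P_{m-1}$ be the coefficients of the characteristic polynomial, of degrees $2,\dots,2m-2$, and let $P_m$ be the Pfaffian. Choose $\phi_i$ even under $O_{2m}/SO_{2m}$ for $i<m$, and choose $\phi_m$ odd. The odd generators of $\gr\mc Z$ have degree $m$, so an even element of degree less than $2m$ involves none of them. Hence every even element of $\mc Z$ of degree less than $2m$ lies in $\mc C$. This applies to $\phi_i^{(n)}$ for $i<m$. The coefficients of $\phi_m(x)^2$ are even, have degree $2m$, and have their symbols in $\gr\mc C$. So they also lie in $\mc C$.

On $M$, the function $\Phi(x)=\phi_m(x)\,x^m\prod_{s\ge1}(x-x_s)^m$ is a polynomial of degree at most $rm$ with commuting coefficients, and the coefficients of $\Phi(x)^2$ lie in $\mc B$. The coefficients of $x^0$ and $x^{rm}$ in $\Phi$ come from the odd central elements of degree $m$. They are therefore non-zero multiples of $z_1\cdots z_m$ and $w_1\cdots w_m$. By \eqref{Pf} one of them is a non-zero scalar. Starting from it, we solve recursively for all coefficients of $\Phi$ inside $\mc B$.
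\end{proof}

\section{Cyclic vectors for the Gaudin model}

In this section $V=V_{\nu_1}\ot\cdots\ot V_{\nu_r}$ is arbitrary, $z=\theta+\rho$ and $w=z+\beta$. The order on weights is the dominance order.

\subsection{Whittaker coinvariants}

Let $\theta$ be any weight, and let $v_\theta\in\Vm_\theta$ be the highest vector. The map $v\mapsto v_\theta\ot v$ identifies the weight space $V[\gamma]$ with the $\mc A$-module $\mc H_\gamma=\mc H_\gamma(\Vm_\theta\ot V)$. Let $\mc O$ be the quotient of $\mc A$ defined by prescribing the exponent $z$ at $0$ and the type $\nu_s$ at each $x_s$ with $s\ge1$.

\begin{prop}\label{P:Wh}
(i) The algebra $\mc O$ is Frobenius. Its regular representation has a filtration whose successive quotients are the modules $\mc H_\gamma$, each taken once.

(ii) If no weight $\gamma<\beta$ of $V$ satisfies $z+\gamma\in\mc Ww$, then $\mc H_\beta$ is cyclic. If no weight $\gamma>\beta$ does, then $\mc H_\beta$ is cocyclic.
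\end{prop}

\begin{proof}
Let $\eta$ be the character of $\mf n$ equal to $1$ on the Chevalley generators. Extended by zero, it is a principal nilpotent element of $\ff^*$. Let $X_\eta$ be the quotient of $\Vm_\theta\ot V$ by the images of the operators $y-\eta(y)$ with $y\in\mf n$. It is an $\mc O$-module. The map $v\mapsto v_\theta\ot v$ identifies it with $V$, and
\[
y_1\cdots y_nv_\theta\ot v\equiv v_\theta\ot(\eta(y_n)-y_n)\cdots(\eta(y_1)-y_1)\,v .
\]
Let $a\in\mc A$ have degree at most $j$ in the zeroth factor, and write that factor in PBW order. Since $a$ has weight zero, it maps $V[\gamma]$ into the sum of the $V[\gamma']$ with $\gamma'\ge\gamma$ and $\gamma'-\gamma$ of height at most $j$. The component with $\gamma'=\gamma$ is the action on $\mc H_\gamma$. This gives a filtration of $X_\eta$ with the required quotients. The component of height $j$ is obtained by taking the symbol of degree $j$ in the zeroth factor and evaluating it at $\eta$.

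Let $t^s_{ij}$ be the coefficient of $(x-x_s)^{j-d_i}$ in $\phi_i(x)$, for $s\ge1$ and $1\le j<d_i$. In \eqref{evG}, the order of the pole at $x_s$ plus the degree in the zeroth factor is at most $n$. Equality holds only for the term $X^{(s)}$, and for the term $X^{(0)}$ when $n=1$. So $t^s_{ij}$ has degree at most $j$ in the zeroth factor. Its component of height $j$ is the generator $a_{ij}$ of $\mc A_{-\eta/x_s}$, acting on $V_{\nu_s}$.

By (G3), these top components generate $V$ from its lowest vector. Their transposes generate $V^*$ from the covector dual to the highest vector. By induction on the height the same holds for the $t^s_{ij}$ themselves. Thus $X_\eta$ is cyclic and cocyclic.

The $t^s_{ij}$ are coordinates on the space of opers with fixed exponents at $0,x_1,\dots,x_r$. Assign degree $j$ to $t^s_{ij}$. For $j\ge d_i$, the coefficient of $(x-x_s)^{j-d_i}$ in $v_i$ is an affine function of coordinates of degree less than $d_i$. So the equations of (G2) at $x_s$ have as leading terms the corresponding equations of (G3), in the variables $t^s_{ij}$. Hence $\dim\mc O\le\dim V$, and $X_\eta$ is the regular representation of $\mc O$. This proves (i).

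The sum of the $V[\gamma]$ over $\gamma\ge\beta$ is a submodule of $X_\eta$, and the sum over $\gamma\le\beta$ is a quotient. Take the generalized eigenspace of the diagonal centre for the exponent $w$. Under the first hypothesis of (ii) this exhibits $\mc H_\beta$ as a quotient of $X_\eta$. Under the second it exhibits $\mc H_\beta$ as a submodule.
\end{proof}

\subsection{Parabolic Verma modules}

Grade a tensor product $X$ of highest weight modules by \emph{depth}, the height below the top weight. Let $X^{>k}$ be its part of depth greater than $k$. Let $u_{ij}\in\mc A_f(\bm x)$, for $0\le j<d_i$, be the coefficient of $x^{j-d_i}$ in the expansion of $\phi_i(x)$ at infinity.

\begin{lemma}\label{L:depth}
The algebra $\mc A_f(\bm x)$ preserves each $X^{>k}$ and acts on the associated graded space through $\mc A$. The element $u_{ij}$ raises the depth by at least $j$, and its component of degree $j$ is the diagonal image of $a_{ij}$. If each factor of $X$ is generated in depths at most $k$ by its highest vector under $\mc A_f$, then $X/X^{>k}$ is generated by the product of the highest vectors.
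\end{lemma}

\begin{proof}
The part of $\phi_i(x)$ of degree $j$ in $f$ raises the depth by exactly $j$. It is $O(x^{j-d_i})$ at infinity, with leading coefficient the diagonal image of $a_{ij}$. It is $O((x-x_s)^{j-d_i})$ at $x_s$, with leading coefficient $a_{ij}^{(s)}$. This gives the first two claims. It also shows that the coefficient of $(x-x_s)^{j-d_i}$ in $\phi_i(x)$ is $a_{ij}^{(s)}$ plus terms raising the depth by less than $j$. The last claim follows by induction on the depth, as in \cite{FFR}.
\end{proof}

\begin{thrm}\label{T:par}
Let $\theta$ be a character of $\mf l$ such that $(z,\al^\vee)\notin\Z_{>0}$ for all $\al\in\Delta_{\mf u}$. Then $\Vm^{\mf p}_\theta$ is generated by its highest vector under $\mc A_f$.
\end{thrm}

\begin{proof}
Let $s_0$ be the longest element of the Weyl group of $\mf l$. Then $s_0z$ is antidominant, so it is the least element of $\mc Wz$ in its coset modulo the root lattice \cite[Section 3.5]{Hu}. Since $z-s_0z$ is a sum of roots of $\mf l$, we obtain:
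\begin{equation}\label{link}
\text{if }\gamma\ge0\text{ and }z-\gamma\in\mc Wz,\text{ then }\gamma\text{ is a sum of roots of }\mf l.
\end{equation}

\emph{Step 1: translation.} Fix $k$, and let $h$ be the Coxeter number. Call a character $\theta'$ of $\mf l$ \emph{admissible} if $(\theta'+\rho,\al^\vee)\notin\{0,\pm1,\dots,\pm h\}$ for all $\al\in\Delta_{\mf u}$. The dominant integral characters $\omega$ with all $(\omega,\al^\vee)$ large, for $\al\in\Delta_{\mf u}$, are Zariski dense. For them $\Vm^{\mf p}_\omega$ and $V_\omega$ agree in depths at most $k$. By (G3), the theorem holds in these depths on a non-empty Zariski open set of characters. Choose a dominant integral character $\omega$ such that $\theta'=\theta-\omega$ is admissible and lies in this set.

Place $\Vm^{\mf p}_{\theta'}$ at $0$ and $V_\omega$ at $1$, and let $X$ be their tensor product. By Lemma \ref{L:depth}, $X/X^{>k}$ is a cyclic $\mc A_f(0,1)$-module. Let $Y$ be its generalized eigenspace for the oper
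\[
\nabla_0=\partial+p_{-1}-\frac{\theta'}x-\frac\omega{x-1}.
\]
Then $Y$ is cyclic, and the image $B$ of $\mc A_f(0,1)$ in $\End Y$ is a local algebra.

For every weight $\gamma\ne\omega$ of $V_\omega$, the difference $\omega-\gamma$ involves a simple root outside $\mf l$. So by \eqref{link},
\begin{equation}\label{only}
\gamma=\omega\text{ is the only weight of }V_\omega\text{ with }\theta'+\rho+\gamma\in\mc Wz.
\end{equation}
The module $X$ is filtered by parabolic Verma modules with highest weights of the form $\theta'+\gamma$. Its top vector generates $\Vm^{\mf p}_\theta$, and on this submodule $\mc A$ acts through $\nabla_0$. By \eqref{only}, $\gr Y$ is the part of $\Vm^{\mf p}_\theta$ of depth at most $k$. The leading component of $u_{ij}$ acts on it as $a_{ij}$.

\emph{Step 2: generators of $B$.} Let $\mc O'$ be the quotient of $\mc A_f(0,1)$ defined by the exponent $\theta'+\rho$ at $0$ and the type $\omega$ at $1$. Setting $u_{ij}=0$ for all $j\ge1$ turns $\mc O'$ into the algebra $\mc O$ of Proposition \ref{P:Wh} for the pair $(\theta',V_\omega)$. By that proposition and \eqref{only}, the local factor of $\mc O$ at $\nabla_0$ is $\C$. Hence the $u_{ij}$ with $j\ge1$ generate the maximal ideal of the local ring of $\mc O'$ at $\nabla_0$, and also the maximal ideal $\mf m$ of its quotient $B$.

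Let $T\subset T'$ be the tangent spaces of $B$ and $\mc O'$ at $\nabla_0$. Let $T'_n\subset T'$ be the common kernel of the differentials $du_{ij}$ with $j>n$. The number of indices $i$ with $d_i>j$ equals the number of positive roots of height $j$. Hence
\begin{equation}\label{Tn}
\dim T'_n\le\#\{\al>0:\operatorname{ht}\al\le n\}.
\end{equation}

\emph{Step 3: directions transversal to $T$.} Let $y$ lie in the span of the root vectors of $\check\ff$ attached to the positive coroots of $\mf l$. Over the dual numbers $\C[\epsilon]$ consider the oper
\[
\nabla_y=\nabla_0+\epsilon\,y/x.
\]
It has type $\omega$ at $1$, because $y$ is fixed by the gauge transformation $(x-1)^{-\omega}$. By the weight count for $v_i$, a component of $y$ of height $j$ contributes to $v_i$ only if $j<d_i$. Its contribution is $O(x^{j-d_i})$ both at $0$ and at infinity. So $\nabla_y$ defines a vector $t_y\in T'$, linear in $y$. Moreover $t_y\in T'_n$ if all components of $y$ have height at most $n$. We claim that $t_y\notin T$ for $y\ne0$.

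After a gauge transformation by $x^\rho$ and a constant one, an oper with exponent $\theta'+\rho$ at $0$ takes the form
\[
x\nabla=x\partial+A_0+\sum_{n\ge1}x^nA_n,\qquad A_0=p_{-1}-(\theta'+\rho).
\]
For admissible $\theta'$, the element $A_0$ is conjugate to $-(\theta'+\rho)$ by a lower unipotent element. For $1\le n\le h$ this conjugation identifies $\ker(n+\ad A_0)$ with the span of the root vectors attached to the coroots of $\mf l$ of height $n$.

Successive gauge transformations $\exp(x^ns_n)$ replace each $A_n$ with $n\le h$ by a resonant term $\mc R_n\in\ker(n+\ad A_0)$. These terms vanish exactly when $x\nabla$ is equivalent to $x\partial+A_0$ modulo $x^{h+1}$, so their vanishing is gauge invariant. Their coordinates are polynomials in the Laurent coefficients of the $v_i$ at $0$, with coefficients that are rational in $\theta'$ and regular at admissible points.

If $\theta'$ is admissible and dominant integral, the $\mc R_n$ vanish on opers with trivial monodromy at $0$. By (G2) they then annihilate $V_{\theta'}\ot V_\omega$. By Zariski density they annihilate $\Vm^{\mf p}_{\theta'}\ot V_\omega$ for every admissible $\theta'$. In particular they vanish in $B$.

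Now let $y_n$ be the non-zero component of $y$ of least height $n$. In the above form, $x\nabla_y$ differs from $x\nabla_0$ by $\epsilon x^ny_n+O(x^{n+1})$. So its $n$-th resonant term is $\epsilon$ times the projection of $y_n$ to $\ker(n+\ad A_0)$. This projection is non-zero, because lower unipotent conjugation changes $y_n$ only by terms of smaller height. The claim follows.

The algebra $\mf l$ has equally many roots and coroots of each height. So the claim and \eqref{Tn} give
\begin{equation}\label{count}
\dim(T\cap T'_n)\le\#\{\al\in\Delta_{\mf u}:\operatorname{ht}\al\le n\}.
\end{equation}

\emph{Step 4: counting.} Select a basis of $\mf m/\mf m^2$ from the $u_{ij}$ with $j\ge1$, giving priority to larger $j$, and assign degree $j$ to $u_{ij}$. The selected elements generate $B$. Exactly $\dim(T\cap T'_n)$ of them have degree at most $n$.

Let $n\le k$. The monomials of degree at most $n$ in the selected elements, applied to a generator of $Y$, span $Y/Y^{>n}$. By \eqref{count} and the PBW theorem, their number is at most the dimension of the part of $\Vm^{\mf p}_\theta$ of depth at most $n$. That dimension is $\dim Y/Y^{>n}$. So these monomials give a basis of $Y/Y^{>n}$ for every $n\le k$. Therefore those of degree exactly $n$ give a basis of $\gr_nY$. The same monomials in the $a_{ij}$ thus span the part of $\Vm^{\mf p}_\theta$ of depth $n$. Since $k$ was arbitrary, the theorem is proved.
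\end{proof}

The first half of the next proof adapts the argument of \cite{Ry2}.

\begin{crl}\label{C:par}
Let $\theta$ be as in Theorem \ref{T:par}, and suppose that $(w,\al^\vee)\notin\Z_{<0}$ for all $\al>0$. Then $\mc H_\beta(\Vm^{\mf p}_\theta\ot V)$ is a cyclic and cocyclic $\mc A$-module.
\end{crl}

\begin{proof}
Put $X=\Vm^{\mf p}_\theta\ot V$. We may assume that $\theta+\beta$ is a weight of $X$, of depth $k$ say. Let $X'\subset X$ be the direct summand on which the diagonal centre has the generalized central character given by $w$. Since $w$ is dominant, all weights of $X'$ are at most $\theta+\beta$. So the part of $X'$ of depth at most $k$ is $X'[\theta+\beta]$, and this space is isomorphic to $\mc H_\beta(X)$.

By Theorem \ref{T:par}, (G3) and Lemma \ref{L:depth}, the $\mc A_f(\bm x)$-module $X/X^{>k}$ is cyclic. On its associated graded space the $u_{i0}$ act as generators of the diagonal centre. Their generalized eigenspace for the exponent $w$ is therefore $X'[\theta+\beta]$, which sits in the last layer. There $\mc A_f(\bm x)$ acts through $\mc A$. A direct summand of a cyclic module is cyclic, which proves the first claim.

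By \eqref{link} the module $\Vm^{\mf p}_\theta$ is irreducible. So the product of the contravariant forms is non-degenerate on $X$, and hence on $X'[\theta+\beta]$. The corresponding anti-involution of $\mf U$ transposes $F$ and the $E_n$. It fixes $H$ and so preserves $\mc Z$. By Proposition \ref{P:cent}, the image of $\mc A$ on $X'[\theta+\beta]$ is stable under taking adjoints. Hence the dual module is cyclic too.
\end{proof}

\subsection{The unitary regime}

The following reality condition appears, in a different normalization, in \cite{IKR}.

\begin{prop}\label{P:normal}
If $|x_s|=1$ for all $s\ge1$ and $w=-\bar z$, then $\mc A$ is diagonalizable on $\mc H_\beta(\Vm_\theta\ot V)$ and has simple spectrum there.
\end{prop}

\begin{proof}
Give $V$ its standard Hermitian form, with $e_\al^\dagger=f_\al$ for dual root vectors. Let $\Omega_{qs}$ be the Casimir tensor in the factors $q$ and $s$. Below, root vectors without a superscript act on all of $V$. On $\mc H_\beta=V[\beta]$ we have
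\[
\Omega_{0s}=\theta^{(s)}-\sum_{\al>0}f_\al e_\al^{(s)},\qquad
\sum_{q=0}^r\Omega_{qs}=(\theta+\beta+2\rho)^{(s)}+\sum_{\al>0}f_\al^{(s)}e_\al .
\]
The hypothesis says that $\theta+\beta+2\rho=-\bar\theta$, so the second operator is $-\Omega_{0s}^\dagger$. Let $H_s=\sum_{q\ne s}\Omega_{qs}/(x_s-x_q)\in\mc A$ be the quadratic Hamiltonians. Then
\[
\sum_{s\ge1}H_s=\sum_{s\ge1}x_s^{-1}\Omega_{0s},\qquad
\sum_{s\ge1}\big(x_s^2H_s+x_s\Omega_{ss}\big)=\sum_{s\ge1}x_s\sum_{q=0}^r\Omega_{qs}.
\]
The second operator is minus the adjoint of the first, and the two commute. So the first one is normal.

Suppose first that all $V_{\nu_s}$ are minuscule, that the $x_s$ are generic, and that $\operatorname{Im}\theta$ is large and generic. The operator $\sum_sx_s^{-1}\Omega_{0s}$ is then dominated by $\sum_sx_s^{-1}\theta^{(s)}$, so it has distinct eigenvalues. Its orthonormal eigenbasis diagonalizes $\mc A$, so every $\phi_i^{(n)}$ is normal.

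These operators are polynomial in $\theta$ and the $x_s^{-1}$. Hence they remain normal for all $\theta$ with $w=-\bar z$ and all points on the unit circle, including coinciding ones. Every $V_\nu$ is a summand of a tensor product of minuscule modules. Letting points coincide, we see that $\mc A$ is diagonalizable for every $V$.

For generic $\theta$, Proposition \ref{P:Wh}(i) identifies $\mc H_\beta$ with the local factors of $\mc O$ having exponent $w$ at infinity. So characteristic polynomials on $\mc H_\beta$ do not change when an element of $\mc W$ is applied to both $z$ and $w$. By continuity this holds for all $\theta$. We may therefore assume that $\re w$ is dominant. Then $\mc H_\beta$ is cocyclic by Proposition \ref{P:Wh}(ii), and a diagonalizable cocyclic module has simple spectrum.
\end{proof}

\section{The spectrum of the open chain}

We return to the chain $M$, with $z$ and $w$ given by \eqref{zw}. Condition \eqref{Pf} remains in force in the orthogonal case.

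\subsection{Perfect integrability}

We call the chain \emph{non-resonant} if
\begin{equation}\label{NR}
(z,\al^\vee)\notin\Z_{>0}\quad\text{and}\quad(w,\al^\vee)\notin\Z_{<0}\qquad\text{for all }\al\in\Delta_{\mf u}.
\end{equation}
For arbitrary diagrams, both \eqref{Pf} and \eqref{NR} hold whenever $c_i-c_j\notin\Z$ for $i\ne j$ and $c_i+c_j\notin\Z$ for all $i,j$. Sites carrying the same one-column diagram may in addition have equal inhomogeneities.

\begin{thrm}\label{T:PI}
Suppose that the chain is non-resonant, or that it is fundamental and irreducible over $Y^\pm(\mf{gl}_N)$. Then each multiplicity space $M_\bnu$ is the regular representation of a Frobenius quotient of $\mc B$. The algebra $\mc B$ is maximal commutative in $\End_K(M)$, and every joint eigenspace of the transfer matrices in $M$ is an irreducible $K$-module.
\end{thrm}

\begin{proof}
By Theorem \ref{T:dual} we may replace $\mc B$ by $\mc A$. This algebra contains the centre of each factor, so it separates the summands of \eqref{Mnu}. It is therefore enough to show that each $M_\bnu$ is cyclic and cocyclic.

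The ordering of the columns makes $(w,\al^\vee)$ positive on the positive roots of $\mf l$. So for a non-resonant chain the claim is Corollary \ref{C:par}.

Let the chain be fundamental and irreducible. For $\sigma\in\mc W$, let $M^\sigma$ be the fundamental chain with parameters $(\sigma z,\sigma w)$. It arises from $M$ by permuting the sites and replacing some pairs $(k_a,c_a)$ by $(N-k_a,-c_a-1)$. The product $\zeta$ of the extremal vectors of the sites is a lowest vector for the twisted Yangian, see \cite[Section 2.2]{GMR} and \cite[Section 4.2]{Mo}. For $i\le(N+1)/2$ it satisfies
\begin{equation}\label{low}
s_{ii}(u)\,\zeta=\prod_a\Big(1-\frac{\delta_{i\le k_a}}{u-c_a}\Big)\Big(1+\frac{\delta_{N+1-i\le k_a}}{u+c_a}\Big)\zeta .
\end{equation}
Passing to $M^\sigma$ multiplies these eigenvalues by an even scalar series independent of $i$. Up to this factor, the irreducible module $M$ is therefore a subquotient of $M^\sigma$. The dimensions agree, so the two are isomorphic. By Schur's lemma the isomorphism intertwines the actions of $\Gamma$ up to a character, so it matches the multiplicity spaces.

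Now choose $\sigma$ so that $\re\sigma w$ is antidominant, and then so that it is dominant. Proposition \ref{P:Wh}(ii) gives cyclicity from the first choice and cocyclicity from the second.
\end{proof}

\subsection{Eigenvalues and opers}

Let $\Op_\bnu(z,w)$ be the finite scheme of opers on $\mathbb P^1$ that have regular singularities with exponent $z$ at $0$ and exponent $w$ at $\infty$, have type $\nu_s$ at $g_s^{-1}$, and are regular elsewhere. As in \cite{GMR}, we write $\{F(u)\}^u=F(u)+F(-u)$.

\begin{thrm}\label{T:spec}
(i) For any chain, the joint eigenvalues of $\mc B$ on $M_\bnu$ embed in $\Op_\bnu(z,w)$. Suppose that the oper of an eigenvalue can be written near $0$ as $\partial+p_{-1}-\theta/x+\xi(x)$, with $\xi(x)$ regular and Cartan-valued. Let $\xi_a$ be the coordinates of $\xi(0)$. Then the eigenvalue of $\tau_1(u)$ is
\begin{equation}\label{eig}
\tr G-\sum_{a=1}^m\Big(\frac{\tr G}2-\xi_a\Big)\bigg\{\Big(1\pm\frac1{2u}\Big)\frac1{u-z_a+\frac12}\prod_{b>a}\frac{u-z_b-\frac12}{u-z_b+\frac12}\bigg\}^u .
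\end{equation}

(ii) Let the chain be fundamental, and suppose that $\gamma=\beta$ is the only weight of $V_\bnu$ with $z+\gamma\in\mc Ww$. Then $M_\bnu\cong\C[\Op_\bnu(z,w)]$ as a module. In particular, every oper in $\Op_\bnu(z,w)$ corresponds to exactly one multiplet of eigenvectors, and every eigenvector arises in this way.
\end{thrm}

\begin{proof}
The embedding follows from Theorem \ref{T:dual}, (G1) and (G2). Under the hypothesis of (ii), Proposition \ref{P:Wh}(i) shows that $M_\bnu$ is the generalized eigenspace in $\mc O$ for the exponent $w$ at infinity. The diagonal centre acts on it by scalars, so it equals $\C[\Op_\bnu(z,w)]$.

It remains to prove \eqref{eig}. Grade $\mf U$ by giving $E_n$ and $\pi_n$ degree $n$. By \eqref{tau1}, the series $\hat\tau_1(u)$ has degree one and involves neither $E_0$ nor $\pi_0$. By Proposition \ref{P:cent}, its coefficients are linear combinations of $\pi_1$ and the $\phi_i^{(1)}$ over $Z_0$. On an oper of the stated form, $\phi_i^{(1)}$ is a linear form in $\xi(0)$ with coefficients polynomial in $\theta$. So the eigenvalue of $\tau_1(u)$ is a linear form in $\tr G,\xi_1,\dots,\xi_m$. Its coefficients depend only on $u$ and $z$, and not on $N$, $G$ or the diagrams.

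To find them, take the fundamental chain with $N=2m+2$, $k_a=a$ and $G=\operatorname{diag}(g_1,\dots,g_{m+1},g_{m+1},\dots,g_1)$. Its vector $\zeta$ corresponds to the product of the highest vectors of weights $\nu_s=(1^{s-1},0,\dots,0)$. By (G1), $\xi_a=\sum_{s>a}g_s$. By \eqref{low} and the symmetry relation of the twisted Yangian, the eigenvalue on $\zeta$ is
\[
\sum_{s=1}^{m+1}g_s\bigg\{\Big(1\pm\frac1{2u}\Big)\prod_{b\ge s}\frac{u-z_b-\frac12}{u-z_b+\frac12}\bigg\}^u .
\]
Telescoping the products gives \eqref{eig}. Since $\tr G,\xi_1,\dots,\xi_m$ are independent here, the linear form is determined.
\end{proof}

\begin{rmk}
The hypothesis of (ii) holds under the conditions on the $c_i$ stated after \eqref{NR}, which allow homogeneous chains. For any other fundamental chain the eigenvalues are, by continuity, the limits of those at nearby generic $c_i$.
\end{rmk}

\begin{rmk}
Let $\sum_j\al_{i_j}=\sum_s\nu_s-\beta$, and let $y_j$ solve the Gaudin Bethe equations
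\[
\frac{(\theta,\al_{i_j})}{y_j}+\sum_s\frac{(\nu_s,\al_{i_j})}{y_j-g_s^{-1}}=\sum_{l\ne j}\frac{(\al_{i_l},\al_{i_j})}{y_j-y_l}.
\]
By \cite{Fr}, such a solution defines a point of $\Op_\bnu(z,w)$ with $\xi(0)=\sum_sg_s\nu_s-\sum_j\al_{i_j}/y_j$. In the situation of (ii), formula \eqref{eig} is then an eigenvalue of the open chain. No reference state is needed.
\end{rmk}

\subsection{Simplicity of the spectrum}

\begin{thrm}\label{T:unit}
Let the chain be fundamental. Suppose that the eigenvalues of $G$ have modulus one and that $\re c_a=\frac{k_a-1}2-\frac N4$ for all $a$. Then $\mc B$ is diagonalizable, and $M$ is a direct sum of irreducible $K$-modules with pairwise distinct joint eigenvalues.
\end{thrm}

\begin{proof}
The condition on the $c_a$ says that $w=-\bar z$. Apply Theorem \ref{T:dual} and Proposition \ref{P:normal}, and recall that $\mc A$ separates the summands of \eqref{Mnu}.
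\end{proof}

\begin{exam}
Let $N\ge3$, and let the sites alternate between $(k,c)=(1,-N/4)$ and $(k,c)=(N-1,N/4-1)$. Up to scalar factors and a shift of $u$, this is the homogeneous alternating chain of \cite{Do}. Here $z_a=-w_a=\pm(N-2)/4\ne0$, so Theorem \ref{T:unit} applies.

For $G=1$, the number of distinct joint eigenvalues is the number of irreducible summands of the $\Gamma$-module $M$, counted with multiplicity. In the orthogonal case, if $G$ has $N$ distinct eigenvalues of modulus one, then there are $N^\ell$ distinct joint eigenvalues. For odd $N$ no weight of $V_\bnu$ has a zero coordinate, so Theorem \ref{T:spec}(ii) also applies. The spectrum is then exactly the union of the sets $\Op_\bnu(z,w)$.
\end{exam}

\begin{exam}
Take vector representations at all sites, with $c_i=-N/4$, and any diagram $\mu$ at the boundary. If $N\not\equiv2\pmod4$, the bulk coordinates of $z$ and $w$ differ from plus or minus the boundary ones by non-integers. The remaining conditions in \eqref{NR} hold because the bulk coordinates satisfy $z_a=-w_a<0$. So Theorem \ref{T:PI} applies to this homogeneous chain for every $\mu$ and $G$.
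\end{exam}

\appendix

\section{Commutativity of the fused transfer matrices}

We give the case of the standard argument \cite{Sk,MN,NO} that was used in Lemma \ref{L:univ}.

\begin{lemma}\label{L:comm}
If $S(u)$ satisfies \eqref{RE}, then $[\tau_k(u),\tau_1(v)]=0$.
\end{lemma}

\begin{proof}
By \eqref{RE} and the Yang--Baxter equation, for neighbouring entries we have
\begin{equation}\label{swap}
R_{ij}(u_i-u_j)\,\langle\dots,Z_i,Z_j,\dots\rangle=\langle\dots,Z_j,Z_i,\dots\rangle\,R_{ij}(u_i-u_j).
\end{equation}
Let an extra auxiliary space $0$ carry the parameter $v$. With $u_i=u-i+1$, put
\begin{gather*}
\mathsf R=R_{10}(u_1-v)\cdots R_{k0}(u_k-v),\\
\mathsf Q=R^t_{10}(-u_1-v)\cdots R^t_{k0}(-u_k-v),\qquad
\bar{\mathsf Q}=R^t_{k0}(u_k+v)\cdots R^t_{10}(u_1+v).
\end{gather*}
The projector $A_k$ is a multiple of an ordered product of the $R_{ij}(u_i-u_j)$, see \cite[Section 1.6]{Mo}. Hence these three matrices, $\mathbb S$ and $\mathbb G$ all preserve $\ker A_k$. We regard them as acting on the quotient $\Lambda^k\C^N$, so that $\tau_k(u)=\tr\mathbb G\mathbb S$.

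Repeated use of \eqref{swap} gives
\[
\mathsf R\,\mathbb S\,\mathsf Q\,S_0(v)=S_0(v)\,\mathsf Q\,\mathbb S\,\mathsf R,\qquad
\mathsf R\,G_0\,\bar{\mathsf Q}\,\mathbb G=\mathbb G\,\bar{\mathsf Q}\,G_0\,\mathsf R .
\]
The matrix $\mathsf R$ is invertible and has scalar entries. Taking traces over $\Lambda^k\C^N\ot\C^N$, we obtain
\[
\tr\big(G_0\,\bar{\mathsf Q}\,\mathbb G\mathbb S\,\mathsf Q\,S_0(v)\big)=\tr\big(\mathbb G\,\bar{\mathsf Q}\,G_0S_0(v)\,\mathsf Q\,\mathbb S\big).
\]
By unitarity of $R(u)$, the transposes of $\mathsf Q$ and $\bar{\mathsf Q}$ in the space $0$ multiply, in either order, to the scalar $c=\prod_i(1-(u_i+v)^{-2})$. So if $Y$ acts in only one of the two auxiliary spaces, the partial trace of $\bar{\mathsf Q}\,Y\mathsf Q$ over that space is $c\tr Y$. The two sides above are therefore $c\,\tau_k(u)\tau_1(v)$ and $c\,\tau_1(v)\tau_k(u)$.
\end{proof}

\end{document}
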